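\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{define}[theorem]{Definition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Oriented states and adequate knots]{Oriented states and the Jones slopes characterization of adequate knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kalfagianni's theorem that the degree of the colored Jones polynomial characterizes adequate knots. The main step is an elementary cancellation among oriented Kauffman states. It also yields the later strengthening by Kalfagianni and Lee, with an explicit constant.

\bigskip
\noindent 2020 \emph{Mathematics Subject Classification:} 57K10, 57K14.
\end{abstract}

\maketitle

\section{Introduction}

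Adequate knots were introduced by Lickorish and Thistlethwaite \cite{LT}, after the solution of the Tait conjectures on crossing numbers, as a generalization of alternating knots. They are defined by a condition on a diagram (Definition \ref{def:adequate}). Kalfagianni \cite{Kal} showed that they can also be recognized by comparing the degree of the colored Jones polynomial with the crossing number $c(K)$ and the Turaev genus $g_T(K)$. The purpose of this note is to prove her theorem by a direct count of Kauffman states.

The statement requires some notation. Write $d_+[J_K(n)]$ and $d_-[J_K(n)]$ for the highest and lowest powers of $t$ in the $n$-th colored Jones polynomial of a knot $K$. By a theorem of Garoufalidis \cite{Gar}, there are periodic functions $s_1,s_2,s_3$ and a number $n_K$ such that
$$d_+[J_K(n)]-d_-[J_K(n)]=s_1(n)n^2+s_2(n)n+s_3(n)\qquad\text{for } n>n_K.$$

\begin{theorem}[Kalfagianni]\label{thm:intro}
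A knot $K$ is adequate exactly when there is an $n>n_K$ with
\begin{equation}\label{eq:intro}
s_1(n)=c(K)/2\qquad\text{and}\qquad s_2(n)=1-g_T(K)-c(K)/2.
\end{equation}
In that case, all diagrams of $K$ with $c(K)$ crossings are adequate and have Turaev genus $g_T(K)$.
\end{theorem}

The difficulty is to show that a diagram which is not adequate falls short of the standard degree bounds. The proof in \cite{Kal} quotes a theorem of Lee \cite{Lee}, by which the shortfall is at least linear in $n$. Lee surrounds a crossing by four Jones--Wenzl idempotents and estimates the resulting skein elements through repeated use of Wenzl's recursion. Kalfagianni and Lee \cite{KL} later used fusion and the skein theory of trivalent graphs to show that the shortfall is quadratic, so that the first equation of \eqref{eq:intro} already implies adequacy. These are the two earlier proofs known to us.

We obtain the quadratic shortfall as follows. Cut the diagram open next to the offending crossing, take its $n$-cable, and orient the curves of each state. The states in which some overstrand points away from a crossing in both directions cancel in pairs. Each remaining state has small degree, by a count of arrows along one circle of the all-$A$ state. No recursion, fusion formula or degree estimate for idempotents is needed. The whole argument consists of Lemmas \ref{lem:cancel} and \ref{lem:block} and the proof of Theorem \ref{thm:degree}(b).

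Several of the ingredients are known. Orienting state circles is the usual passage from the bracket to a vertex model \cite{Kau}. In the language of quantum groups (see \cite{KM}), our cancellation is the triangularity of the $R$-matrix, and cutting the knot open amounts to evaluating on a highest weight vector. Lemma \ref{lem:block} is a variant of Lee's count of the $B$-resolutions in a cabled crossing \cite{LeeNear}, and sums of such counts along the all-$A$ state appear there and in \cite{KL}. What we add is the observation that, for a suitable cut, triangularity accounts for all the cancellation that the theorem requires.

The assertions about $g_T(K)$ depend, as in \cite{Kal}, on a theorem of Abe \cite{Abe}. We include a short proof of it along known lines. Thus, beyond the results needed to state Theorem \ref{thm:intro}, its proof quotes only the basic properties of the Jones--Wenzl idempotent and, for Abe's theorem, the invariance of reduced Khovanov homology.

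Section 2 sets up the oriented state sum and Section 3 derives the degree bounds. In Section 4 we prove a stronger form of Theorem \ref{thm:intro}, phrased in terms of Jones slopes. Section 5 specializes to alternating knots.

\section{The colored Jones polynomial}

Diagrams are drawn on $S^2$. A knot diagram $D$ with $c_+(D)$ positive and $c_-(D)$ negative crossings has $c(D)=c_+(D)+c_-(D)$ crossings and writhe $w(D)=c_+(D)-c_-(D)$. Its \emph{edges} are those of the underlying $4$-valent graph, and its mirror image is denoted by $\overline D$.

A traveller who reaches a crossing along the overstrand turns left in the \emph{$A$-resolution} and right in the \emph{$B$-resolution}. A \emph{state} $\sigma$ of a link diagram $E$ resolves every crossing. If $\sigma$ has $\beta(\sigma)$ $B$-resolutions and $|\sigma|$ circles, the Kauffman bracket is
$$\la E\ra=\sum_\sigma A^{c(E)-2\beta(\sigma)}\,\delta^{|\sigma|},\qquad \delta=-A^2-A^{-2},\quad A=t^{-1/4}.$$
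Define polynomials by $S_0=1$, $S_1=u$ and $S_{n+1}=uS_n-S_{n-1}$. Let $\la S_n(D)\ra$ be the result of replacing each $u^m$ in $S_n$ by the bracket of the blackboard $m$-cable $D^m$. In the normalization of \cite{Kal}, the knot $K$ represented by $D$ has
$$J_K(n+1)=\big((-1)^n t^{(n^2+2n)/4}\big)^{w(D)}(-1)^n\la S_n(D)\ra .$$
Let $M_n(D)$ be the highest power of $A$ in $\la S_n(D)\ra$. Since mirroring inverts $A$,
\begin{equation}\label{eq:dpm}
\begin{aligned}
4d_+[J_K(n+1)]&=w(D)(n^2+2n)+M_n(\overline D),\\
4d_-[J_K(n+1)]&=w(D)(n^2+2n)-M_n(D).
\end{aligned}
\end{equation}

Garoufalidis' theorem \cite{Gar} applies to each extreme degree: for $n>n_K$, both $4d_+[J_K(n)]$ and $4d_-[J_K(n)]$ are quadratic in $n$ with periodic coefficients. We write
\begin{align*}
4d_+[J_K(n)]&=a(n)n^2+b(n)n+O(1),\\
4d_-[J_K(n)]&=a^*(n)n^2+b^*(n)n+O(1).
\end{align*}

\begin{define}
The sets of values of $a,a^*,b,b^*$ are denoted by $js_K$, $js^*_K$, $jx_K$, $jx^*_K$ respectively. The members of $js_K$ and $js_K^*$ are the \emph{Jones slopes} of $K$.
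\end{define}

We now rewrite the state sum. Cutting $D$ at a point of any edge gives a one-string tangle $T$ in a rectangle, with one end at the bottom and one at the top. Either end may be placed at the top. An \emph{oriented state} of the cable $T^n$ is a state together with an orientation of each of its curves, such that all $2n$ ends point upward. In particular, all its arcs run from the bottom to the top. Its \emph{weight} is
$$\operatorname{wt}(\sigma)=A^{c(D)n^2-2\beta(\sigma)}(-A^2)^{\rho(\sigma)},$$
where $\rho(\sigma)$ is the number of counterclockwise circles minus the number of clockwise ones. An oriented state puts an arrow on each edge of $T^n$. Call a crossing of $T^n$ a \emph{source} if both arrows on its overstrand point away from it.

\begin{figure}[ht]
\begin{tikzpicture}[thick,>=stealth,scale=.8]
\draw[<->] (0,-1)--(0,1);
\draw[->] (-1,0)--(-.2,0);
\draw[->] (1,0)--(.2,0);
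\begin{scope}[xshift=4cm]
\draw[->] (1,0) to[out=180,in=-90] (0,1);
\draw[->] (-1,0) to[out=0,in=90] (0,-1);
\end{scope}
\begin{scope}[xshift=8cm]
\draw[->] (1,0) to[out=180,in=90] (0,-1);
\draw[->] (-1,0) to[out=0,in=-90] (0,1);
\end{scope}
\end{tikzpicture}
\caption{A source, followed by its $A$- and $B$-resolutions.}
\label{fig:source}
\end{figure}

\begin{lemma}\label{lem:cancel}
We have $\la S_n(D)\ra=S_n(\delta)\sum_\sigma\operatorname{wt}(\sigma)$, where $\sigma$ runs over the oriented states of $T^n$ that have no source.
\end{lemma}

\begin{proof}
The Temperley--Lieb algebra on $n$ strands over $\mathbb Q(A)$ contains the Jones--Wenzl idempotent $f_n$. It is annihilated by every basis diagram other than the identity, and its closure in the annulus is $S_n$ of the core \cite[Chapter 13]{Li}. So $f_nT^n=\lambda f_n$, where $\lambda$ is the coefficient of the identity in $T^n$, and closing up gives $\la S_n(D)\ra=S_n(\delta)\lambda$. The states contributing to $\lambda$ are those whose arcs all run from bottom to top. Assigning the two terms of $\delta$ to the two orientations of a circle, we see that $\lambda$ is the sum of the weights of all oriented states.

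Draw $T^n$ with vertical ends and right-angled crossings. An embedded circle turns through a total angle of $\pm2\pi$, and an embedded arc from bottom to top through a total angle of $0$. Hence the total turning of $\sigma$ is $2\pi\rho(\sigma)$.

At a source, both arrows on the understrand point inward, and both resolutions are compatible with the arrows. The $A$-resolution makes two right quarter turns and the $B$-resolution makes two left ones (Figure \ref{fig:source}). Switching from $A$ to $B$, keeping all arrows, therefore raises both $\beta$ and $\rho$ by one. This multiplies the weight by $A^{-2}(-A^2)=-1$. The set of sources depends only on the arrows. So, after ordering the crossings, switching at the first source is a sign-reversing involution on the oriented states that have a source.
\end{proof}

\section{Degree bounds and adequate diagrams}

Let $v_A(E)$ and $v_B(E)$ count the circles in the all-$A$ and all-$B$ states of a link diagram $E$.

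\begin{define}\label{def:adequate}
A diagram is \emph{$A$-adequate} if, at each crossing, the two arcs of the $A$-resolution lie on different circles of the all-$A$ state. It is \emph{$B$-adequate} if its mirror image is $A$-adequate, and \emph{adequate} if both conditions hold. A knot is \emph{adequate} if it has an adequate diagram.
\end{define}

Part (a) of the next theorem is classical \cite[Chapter 5]{Li}. Part (b) is stated in \cite{KL} with an unspecified positive constant in place of $2/c$.

\begin{theorem}\label{thm:degree}
Let $D$ be a knot diagram with $c$ crossings, and let $n\ge1$.

\smallskip
(a) If $D$ is $A$-adequate, then $M_n(D)=cn^2+2v_A(D)n$.

\smallskip
(b) If $D$ is not $A$-adequate, then $M_n(D)\le (c-2/c)\,n^2+4cn$.
\end{theorem}

We begin with a local count. A crossing $y$ of $D$ becomes a \emph{block} of $n^2$ crossings in $T^n$, with four bundles of $n$ ends. The $A$-resolution of $y$ groups these bundles into two pairs, which we call the \emph{sides} of the block. In an oriented state, exactly $2n$ of the $4n$ ends point into the block. Thus one side has $n+k_y$ inward ends and the other has $n-k_y$, for some $k_y\ge0$. Let $\beta_y$ be the number of $B$-resolutions in the block, and $m_y$ the number of state circles lying entirely inside it.

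\begin{figure}[ht]
\begin{tikzpicture}[scale=.55]
\foreach \p in {1,2,3} {\draw[thick] (\p-0.5,\p+0.5)--(\p-3.5,\p+3.5);}
\foreach \p in {1,2,3} {
\draw[white,line width=5pt] (0.5-\p,0.5+\p)--(3.5-\p,3.5+\p);
\draw[thick] (0.5-\p,0.5+\p)--(3.5-\p,3.5+\p);}
\foreach \p in {-2,-1,0,1,2} {\draw[dotted] (\p,1)--(\p,7);}
\node[below] at (0,1) {$L_0$};
\end{tikzpicture}
\caption{A block with $n=3$, and the lines $L_j$.}
\label{fig:block}
\end{figure}

\begin{lemma}\label{lem:block}
Every oriented state satisfies $\beta_y-m_y\ge k_y^2$.
\end{lemma}

\begin{proof}
Draw the block as in Figure \ref{fig:block}. Each $A$-resolution is a pair of vertical arcs, and each $B$-resolution is a cup and a cap. The crossings lie on the vertical lines $L_j$ of integer abscissa $j$. There are two ends at each of the abscissae $\pm\frac12,\dots,\pm(n-\frac12)$, and $L_0$ separates the two sides. The resolved block meets the lines only at its cups and caps, so in $2\beta_y$ points altogether.

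Each circle inside the block accounts for at least two of these points, a highest and a lowest. The arcs carry a net flow of $2k_y$ across $L_0$. At most $2|j|$ ends lie between $L_0$ and $L_j$, so the arcs cross $L_j$ at least $2k_y-2|j|$ times. Therefore
\[2\beta_y\ge 2m_y+\sum_{|j|<k_y}(2k_y-2|j|)=2m_y+2k_y^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
(a) The term of a state $\sigma$ in $\la E\ra$ has degree $c(E)-2\beta(\sigma)+2|\sigma|$. Changing an $A$-resolution to a $B$-resolution changes $|\sigma|$ by one, so it never raises this degree. If $E$ is $A$-adequate, the first change from the all-$A$ state merges two circles and lowers the degree. Hence $\la E\ra$ has degree $c(E)+2v_A(E)$.

The all-$A$ state of $D^m$ consists of $m$ parallel copies of that of $D$. A crossing of $D^m$ joins either neighboring copies of one circle, or copies of the two circles that meet at the corresponding crossing of $D$. So $D^m$ is $A$-adequate and $\la D^m\ra$ has degree $cm^2+2v_A(D)m$. This is strictly increasing in $m$, and $S_n$ is monic of degree $n$, which proves (a).

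\smallskip
(b) Some circle $C$ of the all-$A$ state of $D$ passes twice through a crossing $z$. Let $e,e'$ be the edges of $D$ that form the overstrand at $z$, and orient $C$. A short segment joining the two arcs of $C$ at $z$ lies in one component of $S^2\setminus C$, so it is on the left of both arcs or on the right of both. Hence the two arcs turn the same way. By the definition of the $A$-resolution, \emph{$C$ either enters $z$ along both $e$ and $e'$, or leaves $z$ along both.}

Cut $D$ on $e$, so that the string of $T$ ends by running along $e'$, over $z$, and along $e$ to the top. Fix an oriented state $\sigma$ of $T^n$ with no source. It puts $n$ arrows on each edge of $D$, the arrows on the two halves of $e$ being consistent. All the arrows on $e$ point away from $z$. Follow each of the $n$ overstrands backward through the block of $z$. Its arrow can never reverse, since the first reversal would be a source. So all the arrows on $e'$ point toward $z$.

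For an edge $f$ on $C$, let $\varphi(f)$ be the number of arrows on $f$ that agree with the direction of $C$. The last two paragraphs show that
$$\{\varphi(e),\varphi(e')\}=\{0,n\},$$
so the total variation of $\varphi$ around $C$ is at least $2n$. When $C$ passes through a crossing $y$ from an edge $f$ to an edge $f'$, the corresponding side of the block has $\varphi(f)+n-\varphi(f')$ inward ends. Thus $|\varphi(f)-\varphi(f')|=k_y$. Since $C$ passes through each crossing at most twice, $\sum_y k_y\ge n$. By the Cauchy--Schwarz inequality, $\sum_y k_y^2\ge n^2/c$.

A circle of $\sigma$ that does not lie inside a block uses one of the $(2c-1)n$ strands running between blocks. So $\rho(\sigma)\le\sum_y m_y+(2c-1)n$, and Lemma \ref{lem:block} gives
\begin{align*}
\deg_A\operatorname{wt}(\sigma)&\le cn^2-2\sum_y(\beta_y-m_y)+(4c-2)n\\
&\le (c-2/c)\,n^2+(4c-2)n.
\end{align*}
As $S_n(\delta)$ has degree $2n$, the bound follows from Lemma \ref{lem:cancel}.
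\end{proof}

\section{Jones slopes and adequate knots}

The \emph{Turaev genus} of a knot diagram $D$ is
\begin{equation}\label{eq:turaev}
g_T(D)=\big(2+c(D)-v_A(D)-v_B(D)\big)/2,
\end{equation}
and $g_T(K)$ is its least value over the diagrams of $K$.

The following is \cite[Theorem 3.2]{Abe}. We claim no novelty for the proof. It combines the extreme homology class of an adequate diagram \cite{Kh} with the width bound of Manturov and of Champanerkar, Kofman and Stoltzfus (see \cite{CKS}), which we derive by the resolution argument of Champanerkar--Kofman \cite{CK} and Wehrli \cite{We}.

\begin{theorem}[Abe]\label{thm:abe}
Every adequate diagram $D$ of a knot $K$ has $g_T(D)=g_T(K)$.
\end{theorem}

\begin{proof}
Let $E$ be a link diagram with a base point. Its reduced Khovanov complex $\mathcal C(E)$ over $\mathbb F_2$ is generated by the states of $E$ with circles labeled $1$ or $X$, the based circle being labeled $X$. The differential sums over all changes of one $A$-resolution to a $B$-resolution, applying the product or coproduct of $\mathbb F_2[X]/(X^2)$. It raises the grading
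$$h=\beta+\#\{\text{labels }X\}-\#\{\text{labels }1\}$$
by two. For a knot diagram, the homology $H(E)$ graded by $h-c_+(E)$ is an invariant of the knot \cite{Kh}. (In the usual bigrading, with the unknot in bidegree $(0,-1)$, this grading is $2i-j$.)

We claim that if $E$ is connected, then $H(E)$ vanishes for $h<v_A(E)$. We use induction on $c(E)$. Suppose both resolutions $E_A,E_B$ of some crossing are connected. Then $\mathcal C(E_B)$, with $h$ raised by one, is a subcomplex of $\mathcal C(E)$ with quotient $\mathcal C(E_A)$. Since $v_A(E_A)=v_A(E)$ and $v_A(E_B)+1\ge v_A(E)$, the long exact sequence gives the claim. If there is no such crossing, then all crossings are nugatory, so $E$ is obtained from a round circle by adding kinks. A positive kink raises both $v_A$ and $c_+$ by one, and a negative kink changes neither. By invariance, $H(E)$ is then concentrated in degree $h=1+c_+(E)=v_A(E)$. This proves the claim.

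Now label every circle of the all-$A$ state of $D$ by $X$. This generator has $h=v_A(D)$. It is a cycle, because every change of resolution merges two circles and $X^2=0$. It is not a boundary, because $\beta=0$. So for any diagram $E$ of $K$, invariance and the claim give
$$v_A(D)-c_+(D)\ge v_A(E)-c_+(E).$$
Applied to the mirror images, this reads $v_B(D)-c_-(D)\ge v_B(E)-c_-(E)$. Adding the two inequalities gives $g_T(D)\le g_T(E)$.
\end{proof}

The next statement contains the Jones slopes form of the characterization \cite[Theorem 4.2]{Kal}, as well as its strengthening in \cite[Theorem 1.1]{KL}.

\begin{theorem}\label{thm:main}
For a knot $K$, the following conditions are equivalent.
\begin{enumerate}
\item $K$ is adequate.
\item There are $s\in js_K$, $s^*\in js_K^*$, $x\in jx_K$ and $x^*\in jx^*_K$ with
$$s-s^*=2c(K)\qquad\text{and}\qquad x-x^*=2\big(2-2g_T(K)-c(K)\big).$$
\item There are $s\in js_K$ and $s^*\in js_K^*$ with $s-s^*=2c(K)$.
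\item Every diagram of $K$ with $c(K)$ crossings is adequate and has Turaev genus $g_T(K)$.
\end{enumerate}
When they hold, the functions $a,a^*,b,b^*$ are constant.
\end{theorem}

\begin{proof}
Let $E$ be any diagram of $K$, and let $s\in js_K$ and $s^*\in js^*_K$. Each of these values is taken for infinitely many $n$. So \eqref{eq:dpm} and Theorem \ref{thm:degree} give $s\le c(E)+w(E)$, with equality exactly when $E$ is $B$-adequate. Likewise $-s^*\le c(E)-w(E)$, with equality exactly when $E$ is $A$-adequate. Hence
\begin{equation}\label{eq:diam}
s-s^*\le 2c(E),\quad\text{with equality if and only if $E$ is adequate.}
\end{equation}

Assume (1), and let $D$ be an adequate diagram of $K$. By \eqref{eq:diam} we have $2c(D)=s-s^*\le 2c(E)$ for all $E$, so $c(D)=c(K)$. By \eqref{eq:dpm} and Theorem \ref{thm:degree}(a), the functions $a,a^*,b,b^*$ are constant, with
$$b=2\big(v_B(D)-c(D)\big)\qquad\text{and}\qquad b^*=2\big(c(D)-v_A(D)\big).$$
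Thus $b-b^*=2(2-2g_T(D)-c(D))$ by \eqref{eq:turaev}, and Theorem \ref{thm:abe} gives (2).

Condition (3) is part of (2). If (3) holds, then every diagram with $c(K)$ crossings is adequate by \eqref{eq:diam}, and it realizes $g_T(K)$ by Theorem \ref{thm:abe}. This is (4), which implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
We have $4s_1=a-a^*$ and $4s_2=b-b^*$. If $K$ is adequate, then $a,a^*,b,b^*$ are constant, and condition (2) of Theorem \ref{thm:main} is \eqref{eq:intro} for every $n>n_K$. Conversely, if \eqref{eq:intro} holds for one $n$, then $s=a(n)$ and $s^*=a^*(n)$ satisfy condition (3), so $K$ is adequate. The last assertion is condition (4).
\end{proof}

\section{Alternating knots}

Alternating knots are adequate \cite{LT}, and they are the knots of Turaev genus zero \cite{DFKLS}. With these two facts we recover the characterization of alternating knots given in \cite{Kal}.

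\begin{corollary}
A knot $K$ is alternating exactly when there is an $n>n_K$ with $2s_1(n)=c(K)$ and $s_1(n)+s_2(n)=1$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the first equation holds if and only if $K$ is adequate. In that case $s_1(n)+s_2(n)=1-g_T(K)$ for all $n>n_K$, so the second equation says that $g_T(K)=0$.
\end{proof}

\end{document}
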